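\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Ideal properties of the Riemann--Liouville semigroup]
{Ideal properties of the Riemann--Liouville semigroup by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riemann--Liouville semigroup, nuclear operators, absolutely summing
operators, Schatten classes}
\subjclass[2020]{47B10, 47B38, 47G10}

\begin{abstract}
In this note, we give a short proof of the theorems of Alam, Chalendar,
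El Chami, Fricain and Lef\`evre which determine when a Riemann--Liouville
operator of complex order is in a Schatten class on $L^2(0,1)$, and when it is
nuclear or absolutely $r$-summing on $L^p(0,1)$ or $C([0,1])$. All critical
cases are included. The proof rests on the homogeneity of the kernel,
Khintchine's inequality and Pietsch's domination theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C_a=\{z\in\C:\Re(z)>a\}$ for $a\in\R$. Given $\xi\in\C_0$, the fractional
integral of order $\xi$ of a function $f\in L^1(0,1)$ is
\[
V_\xi f(x)=\frac1{\Gamma(\xi)}\int_0^x(x-u)^{\xi-1}f(u)\,du .
\]
These operators form the \emph{Riemann--Liouville semigroup}, and $V_1$ is the
Volterra operator. We let them act on $L^p=L^p(0,1)$, $1\le p<\infty$, and from
$C([0,1])$ to its subspace $C_0([0,1])$ of functions vanishing at $0$.

For real $\xi$, the singular values of $V_\xi$ on $L^2$ have long been studied;
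see \cite{FW,Do}. Alam, Chalendar, El Chami, Fricain and Lef\`evre \cite{ACEFL}
considered complex orders and ideals of operators on Banach spaces. They showed
that $V_\xi$ is in the Schatten class $\mathcal S^r$ exactly when $\Re(\xi)>1/r$,
and that it is nuclear on $L^p$ or on $C([0,1])$ exactly when $\Re(\xi)>1$. They
also found all the $\xi$ for which $V_\xi$ is absolutely $r$-summing on these
spaces.

The only proof of this set of results that we know is the one in \cite{ACEFL}.
It evaluates the diagonal of $V_\xi$ in the trigonometric system asymptotically
by contour integration, and treats the Schatten classes by complex
interpolation. Nuclearity on the line $\Re(\xi)=1$ is excluded with the
multiplier theorems of Marcinkiewicz and Daly--Fridli, the theorem of M.~Riesz
and Salem's factorization theorem. The summing norms call for Grothendieck's
theorem, cotype, composition and duality theorems for ideals, and the limiting
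Hardy--Littlewood inequality.

Our purpose is to prove the same five theorems
\cite[Theorems 5.6 and 5.10--5.13]{ACEFL} without any of these tools. The idea
is that, at scale $1/N$, the operator $V_\xi$ on $L^p$ resembles $N^{-\xi}$ times
the identity of $\ell^p_N$. Summing over dyadic scales gives the sufficient
conditions on $L^p$. Testing on $N$ disjoint copies of one function gives the
necessary ones. Since the test functions have mean zero, the resulting bounds
are $o(1)$ and not merely $O(1)$. Hence the critical lines need no separate
treatment, and the imaginary part of $\xi$ causes no difficulty.

The reduction to finite-dimensional identities is a classical method for
Sobolev embeddings. It is found in the work of K\"onig on limit orders of ideals
\cite{Ko}, see also \cite{Pi}, and is related to the piecewise polynomial
approximation of Birman and Solomjak \cite{BS}. It was applied to nuclear
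embeddings of Besov spaces by Triebel \cite{Tr} and, in the limiting case, by
Cobos, Dom\'{\i}nguez and K\"uhn \cite{CDK}; see \cite{HLS} for an account. We
also use two standard averaging devices: extracting a diagonal with random signs
(compare \cite{To,HLS}), and averaging a Pietsch measure over translations. From
\cite{ACEFL} we keep the idea of splitting $V_\xi$ by the semigroup law, and the
factorization giving $r$-integrality in Theorem~\ref{thm:Csumming}.

Section~\ref{sec:prelim} gathers the background on ideals and on dyadic
averages. Section~\ref{sec:RL} draws two consequences from the homogeneity of the
kernel. The five theorems are stated and proved in Section~\ref{sec:ideals}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $1\le p,r<\infty$, a prime on an exponent denotes its conjugate, and
$\tau=\Re(\xi)$. The closed unit ball of the dual of a Banach space $X$ is
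$B_{X'}$. We use the bilinear brackets $\langle f,g\rangle=\int_0^1fg$ and
$\langle f,\mu\rangle=\int f\,d\mu$. Constants implied by $\lesssim$ may depend
on the exponents and on the order of integration, but never on the scale or the
dimension.

\subsection{Ideals of operators}

An operator $T:X\to Y$ is \emph{nuclear} if $Tx=\sum_k\langle x,g_k\rangle f_k$
with $g_k\in X'$, $f_k\in Y$ and $\sum_k\|g_k\|\|f_k\|<\infty$. The infimum of
these sums is $\nu(T)$. It is \emph{absolutely $r$-summing} if, for some $K$ and
all finite families $(x_i)$ in $X$,
\[
\sum_i\|Tx_i\|^r\le K^r\sup_{g\in B_{X'}}\sum_i|\langle x_i,g\rangle|^r .
\]
The least such $K$ is $\pi_r(T)$. It is \emph{$r$-integral} if, as a map into
$Y''$, it factors through the inclusion $L^\infty(\mu)\to L^r(\mu)$ for some
probability $\mu$. A compact operator between Hilbert spaces is in the
\emph{Schatten class} $\mathcal S^r$ if its singular values are in $\ell^r$, and
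$\|T\|_{\mathcal S^r}$ is their $\ell^r$ norm.

The following basic facts can be found in \cite{DJT}. Each of the norms
$\alpha=\nu$, $\pi_r$, $\|\cdot\|_{\mathcal S^r}$ is complete on its class,
dominates the operator norm, and satisfies $\alpha(ATB)\le\|A\|\alpha(T)\|B\|$.
We have $\pi_s\le\pi_r$ for $r\le s$, and $r$-integral operators are absolutely
$r$-summing. Finite rank operators are dense in $\mathcal S^r$, and for
orthonormal families $(u_i)$ and $(v_i)$ in $L^2$,
\begin{equation}\label{eq:diag}
\sum_i|\langle Tu_i,v_i\rangle|^r\le\|T\|_{\mathcal S^r}^r .
\end{equation}
We also need two classical theorems \cite[1.10 and 2.12]{DJT}. Here and below,
$(\eps_i)$ denotes independent uniformly distributed signs, and $\E$ the
expectation.

\begin{theorem}[Khintchine]
There is a constant $K_r$ such that every finite family $a=(a_i)$ of complex
numbers satisfies
\[
K_r^{-1}\|a\|_{\ell^2}\le\Big(\E\Big|\sum_i\eps_ia_i\Big|^r\Big)^{1/r}
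\le K_r\|a\|_{\ell^2}.
\]
\end{theorem}

\begin{theorem}[Pietsch]
If $T:X\to Y$ is absolutely $r$-summing, there is a finite positive Borel
measure $\mu$ on $B_{X'}$, with its weak$^*$ topology, such that
\[
\|Tx\|^r\le\int|\langle x,g\rangle|^r\,d\mu(g),\qquad x\in X.
\]
If $X=C([0,1])$, there is a finite positive Borel measure $\mu$ on $[0,1]$ such
that $\|Tf\|^r\le\int|f|^r\,d\mu$ for all $f\in X$.
\end{theorem}

\subsection{The identity of $\ell^p_N$}

Let $\ell^p_N$ be $\C^N$ with the $\ell^p$ norm, and put
\begin{equation}\label{eq:sigma}
\sigma(p,r)=
\begin{cases}
1/2&\text{if } p\le2,\\
1/p'&\text{if } p>2\text{ and } r\le p',\\
1/r&\text{if } p>2\text{ and } p'<r\le p,\\
1/p&\text{if } p>2\text{ and } r>p.
\end{cases}
\end{equation}
The next estimates are well known (see \cite{Go,Pi}), and we include their
proof.

\begin{lemma}\label{lem:id}
The identity of $\ell^p_N$ satisfies $\nu(\id)\le N$ and
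$\pi_r(\id)\lesssim N^{\sigma(p,r)}$.
\end{lemma}

\begin{proof}
The identity is the sum of the $N$ coordinate projections, so $\nu(\id)\le N$.
By the inequalities of H\"older and Khintchine,
\[
\|x\|_p\le N^{\max(0,\frac1p-\frac12)}\|x\|_2
\lesssim N^{\max(0,\frac1p-\frac12)}\,\E\Big|\sum_k\eps_kx(k)\Big| .
\]
Each vector of signs is a functional of norm $N^{1/p'}$. Summing over a finite
family of vectors $x$ therefore gives
$\pi_r(\id)\le\pi_1(\id)\lesssim N^{\max(1/p',1/2)}$, which covers the first two
cases of \eqref{eq:sigma}. If $r\le p$, then $\|x\|_p^r\le\sum_k|x(k)|^r$, and the
$N$ coordinate functionals have norm one. Hence $\pi_r(\id)\le N^{1/r}$. If
$r>p$, then $\pi_r(\id)\le\pi_p(\id)\le N^{1/p}$.
\end{proof}

\subsection{Dyadic averages}

From now on, $N=2^j$ with $j\ge0$. Let $\D_j$ be the partition of $[0,1)$ into
$N$ intervals of the form $[a,a+1/N)$. Sums over $I$ always run through $\D_j$.
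Let $E_j$ be the space of functions which are constant on each $I\in\D_j$. With
the $L^p$ norm, it is isometric to $\ell^p_N$.

Let $P_j$ be the projection onto $E_j$ which replaces a function by its mean on
each $I$, and put $Q_j=\id-P_j$. For $1\le s\le\infty$ we have
$\|Q_jg\|_s\le2\|g\|_s$. Moreover, as $j\to\infty$,
\begin{equation}\label{eq:Q}
\|Q_jg\|_s\to0\qquad\text{if $g\in C([0,1])$, or if $g\in L^s$ and $s<\infty$,}
\end{equation}
by uniform continuity in the first case and by density in the second.

For a function $u$ on $[0,1]$ and $I=[a,a+1/N)$, define $u_I(x)=u(N(x-a))$ on
$I$, and $u_I=0$ elsewhere.

\begin{lemma}\label{lem:coef}
Suppose that $|u|\le1$ and $\int_0^1u=0$. For $1\le s\le\infty$ and $g\in L^s$,
\[
\big\|(\langle u_I,g\rangle)_{I\in\D_j}\big\|_{\ell^s}\le N^{-1/s'}\|Q_jg\|_s .
\]
\end{lemma}

\begin{proof}
Since $u_I$ has mean zero and $P_jg$ is constant on $I$, H\"older's inequality
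gives
$|\langle u_I,g\rangle|=|\langle u_I,Q_jg\rangle|\le N^{-1/s'}\|Q_jg\|_{L^s(I)}$.
Now take the $\ell^s$ norm over $I$.
\end{proof}

\section{The Riemann--Liouville semigroup}\label{sec:RL}

Put $\phi_\xi(u)=u^{\xi-1}/\Gamma(\xi)$ for $u>0$, and $\phi_\xi(u)=0$ for
$u\le0$. If $f$ is extended to $\R$ by zero, then $V_\xi f$ is the restriction of
$\phi_\xi*f$ to $[0,1]$. As $\phi_\xi$ is integrable on $(0,1)$, the operator
$V_\xi$ is bounded on $L^p$. Euler's Beta integral gives
$\phi_\xi*\phi_\zeta=\phi_{\xi+\zeta}$, and hence $V_\xi V_\zeta=V_{\xi+\zeta}$.

For any $0<a\le1$, we have
\begin{equation}\label{eq:phi}
\phi_\xi\in L^{r'}(0,a)\iff
\begin{cases}\tau>1/r&\text{if } r>1,\\ \tau\ge1&\text{if } r=1.\end{cases}
\end{equation}
When this holds, $V_\xi$ is bounded from $L^r$ to $C_0([0,1])$, by H\"older's
inequality and the continuity of translations in $L^r(\R)$. Taking $r$ large, we
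see that every $V_\xi$ is bounded from $C([0,1])$ to $C_0([0,1])$.

Both of the following lemmas come from the identity
$\phi_\xi(\lambda u)=\lambda^{\xi-1}\phi_\xi(u)$, $\lambda>0$. The first one
provides the upper estimates.

\begin{lemma}\label{lem:upper}
Let $0<t<1$. On $L^p$ we can write $V_t=\sum_{j\ge0}T_j$, where $T_j$ has its
range in $E_j$ and $\|T_j\|\lesssim2^{-jt}$.
\end{lemma}

\begin{proof}
The function $\phi_t(u+1)-\phi_t(u)$ is locally integrable, vanishes for
$u\le-1$, and is $O(u^{t-2})$ at $+\infty$. So its norm $A$ in $L^1(\R)$ is finite.
By homogeneity,
\[
\|\phi_t(\cdot+s)-\phi_t\|_{L^1(\R)}=A|s|^t,\qquad s\in\R.
\]
For $f\in L^p$, the function $F=\phi_t*f$ thus satisfies
$\|F(\cdot+s)-F\|_{L^p(\R)}\le A|s|^t\|f\|_p$. For almost every $x\in(0,1)$,
\[
|Q_jV_tf(x)|\le N\int_{-1/N}^{1/N}|F(x+s)-F(x)|\,ds .
\]
Minkowski's inequality now gives $\|V_t-P_jV_t\|\le2A\,2^{-jt}$. Take $T_0=P_0V_t$
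and $T_j=(P_j-P_{j-1})V_t$ for $j\ge1$.
\end{proof}

The second one provides the lower estimates. Fix $h(x)=\sin(2\pi x)$. Then
$|h|\le1$, $\int_0^1h=0$, and every $h_I$ is continuous on $[0,1]$.

\begin{lemma}\label{lem:lower}
For each $\xi\in\C_0$, there are $c>0$ and $w\in C([0,1])$, with $|w|\le1$ and
$\int_0^1w=0$, such that
\begin{equation}\label{eq:test}
\langle V_\xi h_I,w_I\rangle=c\,N^{-1-\xi}\qquad\text{for all $j\ge0$ and $I\in\D_j$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $G=V_\xi h\in C_0([0,1])$. For an integer $n>\tau$, we have
$V_{n-\xi}G=V_1^nh\ne0$, because $V_1$ is injective. Thus $G\ne0$, and since
$G(0)=0$, the function $G$ is not constant. Let $m=\int_0^1G$ and
$w=\overline{(G-m)}/\|G-m\|_\infty$. Then
\[
c:=\langle G,w\rangle=\|G-m\|_2^2/\|G-m\|_\infty>0 .
\]
If $I=[a,a+1/N)$ and $0\le y<1$, then
\[
V_\xi h_I\Big(a+\frac yN\Big)=\int_0^y\phi_\xi\Big(\frac{y-v}N\Big)h(v)\,\frac{dv}N
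=N^{-\xi}G(y).
\]
Multiplying by $w(y)$ and integrating against $dy/N$ gives \eqref{eq:test}.
\end{proof}

\section{Membership in ideals of operators}\label{sec:ideals}

In this section, $\xi\in\C_0$ is fixed, and $w$ and $c$ are given by
Lemma~\ref{lem:lower}. One statement contains all the sufficient conditions on
$L^p$.

\begin{prop}\label{prop:suff}
Let $\alpha$ be $\nu$, $\pi_r$ or, if $p=2$, the norm of $\mathcal S^r$. Suppose
that $\alpha(\id_{\ell^p_N})\lesssim N^\sigma$, where $0<\sigma\le1$. If
$\tau>\sigma$, then $V_\xi:L^p\to L^p$ belongs to the ideal defined by $\alpha$.
\end{prop}

\begin{proof}
Choose $t$ with $\sigma<2t<\min(\tau,2)$. By Lemma~\ref{lem:upper},
$V_t^2=\sum_{j,k}T_jT_k$ in operator norm. The product $T_jT_k$ factors through the
identity of $E_j$, and also through that of $E_k$. Therefore
\[
\alpha(T_jT_k)\lesssim2^{\sigma\min(j,k)}\|T_j\|\|T_k\|\lesssim2^{-(j+k)(t-\sigma/2)} .
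\]
These bounds are summable, so $V_t^2$ is in the ideal. Hence so is
$V_\xi=V_t^2V_{\xi-2t}$.
\end{proof}

\subsection{Schatten classes}

\begin{theorem}\label{thm:schatten}
Let $1\le r<\infty$. Then $V_\xi:L^2\to L^2$ is in $\mathcal S^r$ if and only if
$\xi\in\C_{1/r}$.
\end{theorem}

\begin{proof}
The identity of $\ell^2_N$ has norm $N^{1/r}$ in $\mathcal S^r$, so the condition
is sufficient by Proposition~\ref{prop:suff}.

Conversely, let $V_\xi\in\mathcal S^r$. By \eqref{eq:Q}, we have
$\|Q_jT\|_{\mathcal S^r}\to0$ when $T$ has finite rank, and hence for every
$T\in\mathcal S^r$ by density. Each of the families $(\sqrt N h_I)_I$ and
$(\sqrt N w_I)_I$ is orthogonal and lies in the unit ball of $L^2$. As $w$ has
mean zero, $\langle Q_jV_\xi h_I,w_I\rangle=\langle V_\xi h_I,w_I\rangle$. So
\eqref{eq:test} and \eqref{eq:diag} give
\[
c^rN^{1-r\tau}=\sum_I\big|N\langle Q_jV_\xi h_I,w_I\rangle\big|^r
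\le\|Q_jV_\xi\|_{\mathcal S^r}^r\longrightarrow0 .
\]
Thus $\tau>1/r$.
\end{proof}

\subsection{Nuclear and absolutely summing operators on $L^p(0,1)$}

\begin{theorem}\label{thm:nuclear}
Let $1\le p<\infty$. Then $V_\xi:L^p\to L^p$ is nuclear if and only if
$\xi\in\C_1$.
\end{theorem}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem:id} and
Proposition~\ref{prop:suff}.

Conversely, let $V_\xi f=\sum_k\langle f,g_k\rangle f_k$ with
$\sum_k\|g_k\|_{p'}\|f_k\|_p<\infty$. Summing \eqref{eq:test} over $I$, we get
\begin{equation}\label{eq:trace}
cN^{1-\tau}\le\sum_kN\sum_I|\langle h_I,g_k\rangle|\,|\langle w_I,f_k\rangle| .
\end{equation}
Apply H\"older's inequality to the inner sum, and then Lemma~\ref{lem:coef} with
$s=p'$ and $s=p$. Since $N\cdot N^{-1/p}N^{-1/p'}=1$, this yields
\[
cN^{1-\tau}\le2\sum_k\|g_k\|_{p'}\|Q_jf_k\|_p .
\]
The right side tends to $0$ by \eqref{eq:Q} and dominated convergence. Thus
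$\tau>1$.
\end{proof}

\begin{theorem}\label{thm:summing}
Let $1\le p,r<\infty$, and let $\sigma(p,r)$ be given by \eqref{eq:sigma}. Then
$V_\xi:L^p\to L^p$ is absolutely $r$-summing if and only if
$\xi\in\C_{\sigma(p,r)}$.
\end{theorem}

\begin{proof}
Again the condition is sufficient by Lemma~\ref{lem:id} and
Proposition~\ref{prop:suff}.

Conversely, let $V_\xi$ be absolutely $r$-summing, and put $q=\max(p,2)$.
Replacing $r$ by $\max(r,q')$ preserves both this hypothesis and the value of
$\sigma(p,r)$, so we may assume that $r\ge q'$. By \eqref{eq:sigma}, it is then
enough to prove that $\tau>1/q$ and that, when $p>2$, also $\tau>1/r$.

Let $\mu$ be the measure on the unit ball of $L^{p'}$ given by Pietsch's theorem,
and put
\[
\eta_j=\int\|Q_jg\|_{q'}^r\,d\mu(g).
\]
The integrand is Borel, because
$\|Q_jg\|_{q'}=\sup_{\|f\|_q\le1}|\langle Q_jf,g\rangle|$ is weak$^*$ lower
semicontinuous in $g$. It is at most $2^r$ since $q'\le p'$, and it tends to $0$
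pointwise by \eqref{eq:Q}, since $q'\le2$. Hence $\eta_j\to0$. As
$q'\le\min(2,r)$, Lemma~\ref{lem:coef} with the exponent $q'$ gives
\begin{equation}\label{eq:small}
\int\big\|(\langle h_I,g\rangle)_I\big\|_{\ell^s}^r\,d\mu(g)\le N^{-r/q}\eta_j
\qquad\text{for } s\in\{2,r\}.
\end{equation}

We first test $V_\xi$ on $h_\eps=\sum_I\eps_Ih_I$. The function
$w_\eps=\sum_I\eps_Iw_I$ is bounded by $1$, so \eqref{eq:test} gives
\[
cN^{-\tau}=\Big|\sum_I\langle V_\xi h_I,w_I\rangle\Big|
=\big|\E\langle V_\xi h_\eps,w_\eps\rangle\big|\le\E\|V_\xi h_\eps\|_p .
\]
By the inequalities of Jensen, Pietsch and Khintchine, and by \eqref{eq:small}
with $s=2$,
\[
c^rN^{-r\tau}\le\E\|V_\xi h_\eps\|_p^r
\le\int\E\Big|\sum_I\eps_I\langle h_I,g\rangle\Big|^r\,d\mu(g)
\lesssim N^{-r/q}\eta_j .
\]
Thus $\tau>1/q$.

When $p>2$, so that $q=p$, we also test $V_\xi$ on each $h_I$. Since
$\|w_I\|_{p'}\le N^{-1/p'}$, formula \eqref{eq:test} shows that
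$\|V_\xi h_I\|_p\ge cN^{-\tau-1/p}$. By \eqref{eq:small} with $s=r$,
\[
c^rN^{1-r\tau-r/p}\le\sum_I\|V_\xi h_I\|_p^r
\le\int\sum_I|\langle h_I,g\rangle|^r\,d\mu(g)\le N^{-r/p}\eta_j .
\]
Thus $\tau>1/r$.
\end{proof}

\subsection{Nuclear, integral and absolutely summing operators on $C([0,1])$}

\begin{theorem}\label{thm:Cnuclear}
The map $V_\xi:C([0,1])\to C_0([0,1])$ is nuclear if and only if $\xi\in\C_1$.
\end{theorem}

\begin{proof}
If $\tau>1$, choose $p>1$ and $\delta$ with $1/p<\delta<\tau-1$. Then $V_\xi$ is the
composition
\[
C([0,1])\hookrightarrow L^p\xrightarrow{\;V_{\xi-\delta}\;}L^p
\xrightarrow{\;V_\delta\;}C_0([0,1]),
\]
whose middle factor is nuclear by Theorem~\ref{thm:nuclear}.

Conversely, a nuclear representation of $V_\xi$ gives \eqref{eq:trace} again,
where now the $g_k$ are measures and the $f_k$ are continuous. We have
$\sum_I|\langle h_I,g_k\rangle|\le\|g_k\|$ because $\sum_I|h_I|\le1$, and
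$N|\langle w_I,f_k\rangle|\le\|Q_jf_k\|_\infty$ by Lemma~\ref{lem:coef}. Hence
\[
cN^{1-\tau}\le\sum_k\|g_k\|\,\|Q_jf_k\|_\infty\longrightarrow0
\]
by \eqref{eq:Q} and dominated convergence. Thus $\tau>1$.
\end{proof}

The last theorem needs only the translation invariance of the kernel.

\begin{theorem}\label{thm:Csumming}
Let $1\le r<\infty$. For $V_\xi:C([0,1])\to C_0([0,1])$, these three conditions
are equivalent:
\begin{enumerate}[(i)]
\item $V_\xi$ is $r$-integral;
\item $V_\xi$ is absolutely $r$-summing;
\item either $r>1$ and $\Re(\xi)>1/r$, or $r=1$ and $\Re(\xi)\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(iii)\implies(i)$: As noted after \eqref{eq:phi}, $V_\xi$ is bounded from $L^r$
to $C_0([0,1])$. So our operator factors as
$C([0,1])\hookrightarrow L^\infty\hookrightarrow L^r\to C_0([0,1])$.

$(i)\implies(ii)$: This holds for every operator.

$(ii)\implies(iii)$: Let $\mu$ be the measure on $[0,1]$ given by Pietsch's
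theorem. Let $f$ be continuous with compact support in $(0,\frac12)$. For
$0\le s\le\frac12$, the translate $f_s=f(\cdot-s)$ satisfies
$V_\xi f_s(\frac12+s)=V_\xi f(\frac12)$. Therefore
\[
|V_\xi f(\tfrac12)|^r\le\|V_\xi f_s\|_\infty^r\le\int|f(u-s)|^r\,d\mu(u).
\]
Averaging over $s\in[0,\frac12]$ and using Fubini's theorem, we obtain
\[
\Big|\int_0^{1/2}\phi_\xi(\tfrac12-u)f(u)\,du\Big|^r\le2\mu([0,1])\,\|f\|_r^r .
\]
By duality, $\phi_\xi\in L^{r'}(0,\frac12)$, and \eqref{eq:phi} gives $(iii)$.
\end{proof}

\end{document}
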